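\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{\Large\bfseries A Short Proof of the Characterization of\\
Kernel Mengerian Orientations of Line Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is kernel ideal if all its induced subdigraphs have integral
fractional kernel polytopes, and kernel Mengerian if the systems defining
these polytopes are totally dual integral.
Xiao proved that, for clique-acyclic orientations of line multigraphs, both
properties amount to being kernel perfect and having no even-cycle obstruction.
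We give a shorter proof.
A strictly positive vertex of the polytope is written down explicitly from
the first choices of the root vertices.
An integral dual solution is obtained by rounding partial sums of a
fractional one, up or down as dictated by one optimal kernel.
Only basic linear programming and the Edmonds--Giles theorem are assumed.
\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is a \emph{kernel} if it is independent
and receives an arc from each remaining vertex.
Relaxing these requirements to clique and domination inequalities gives a
linear system $\sigma(D)$, whose solutions form the fractional kernel
polytope $FK(D)$.
The digraph is \emph{kernel perfect}, \emph{kernel ideal}, or
\emph{kernel Mengerian} if each of its induced subdigraphs has,
respectively, a kernel, an integral polytope, or a totally dual integral
(TDI) system.

For clique-acyclic orientations of line multigraphs, Xiao \cite{Xiao} proved
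that
\[
 \text{kernel ideal}\iff\text{kernel Mengerian}\iff
 \text{kernel perfect with no even-cycle obstruction}.
\]
We give a simpler proof of the full statement, Theorem~\ref{thm:main}.

The theorem belongs to the polyhedral theory of stable matchings, developed
by Rothblum \cite{Roth92} and Kir\'aly and Pap \cite{KP08} for bipartite
graphs, and by Abeledo and Rothblum \cite{AR94} and Chen \textit{et al.}
\cite{CDHZ12} for general simple graphs.
We know of two earlier proofs, in \cite{Xiao} and in its recent reworking
\cite{Xiao26}; for the latter we follow the outline in its Section~3.1.
Both start from a quadratic saturation identity, deduce preference orders
from it, and obtain $1/2$-integrality from prefix sums in these orders.
For TDI, both use a peeling lemma for systems with slacks zero and one to
reduce to objectives that are constant on the polytope.
These objectives are treated by integer row lattices in \cite{Xiao}, and by
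cycle and path identities in a prefix graph in \cite{Xiao26}.
Both papers also invoke the fractional kernel theorem of Aharoni and Holzman
\cite{AH98}, which rests on Scarf's lemma, and the characterization of kernel
perfectness by Borodin \textit{et al.} \cite{BKW98}.

The present proof needs no saturation identity, peeling lemma, row lattice,
or prefix graph, and neither existence theorem.
It rests on three short arguments.
\begin{itemize}
\item A strictly positive vertex of $FK(D)$ is half the sum of the first
choices of the root vertices (Lemma~\ref{lem:first} and
Proposition~\ref{prop:integral}).
The same lemma yields the existence of kernels, and the primal half of the
proof requires no preference realization.
\item If every root edge lies in a kernel, raising the weights makes all dual
constraints tight. One explicit rounding then makes an optimal dual solution
integral (Lemma~\ref{lem:round}).
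\item If a root edge lies in no kernel, it is deleted, and the multiplier of
its domination row is given by a formula (Lemma~\ref{lem:zero}).
\end{itemize}

Several elementary steps are retained from earlier work and proved again here.
Lemmas~\ref{lem:star} and~\ref{lem:half} are Xiao's, and so are the orders of
Lemma~\ref{lem:orders}, which we obtain by comparing two kernels.
The primal induction follows the scheme used for bipartite graphs by
K\"onemann, Pashkovich, and Toth \cite{KPT16}, and the restoration of a
deleted column follows \cite{CDHZ12}.
Prefix sums of \emph{primal} solutions were rounded by Teo and Sethuraman
\cite{TS98} and are central in \cite{Xiao,Xiao26}; our rounding is a dual
counterpart of that idea.
Section~\ref{sec:prelim} sets up the linear programs,
Section~\ref{sec:statement} recalls the theorem, and
Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}
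\label{sec:prelim}

Graphs and digraphs are finite and loopless.
We write $\chi_U$ for the incidence vector of a set $U$, and $x(U)$ for
$\sum_{i\in U}x_i$.
A vector $x$ is \emph{$1/2$-integral} if $2x$ is integral.
The empty polytope counts as integral.
A rational system is TDI if the dual program has an integral optimal solution
for each integral objective whose maximum is finite.
By the theorem of Edmonds and Giles \cite{EG77}, a polytope defined by a TDI
system with integral right-hand side is integral.

\subsection{The fractional kernel polytope}

Let $N^+(e)$ be the set of out-neighbors of a vertex $e$ of $D$, and put
$N^+[e]=N^+(e)\cup\{e\}$ and $N^-[e]=\{f:e\in N^+[f]\}$.
Cliques and independent sets are those of the underlying graph.
Thus a kernel is an independent set that meets every $N^+[e]$.
The polytope $FK(D)$ is defined by
\[
 \sigma(D):\qquad x\ge0,\qquad
 x(N^+[e])\ge1\quad(e\in V(D)),\qquad
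 x(Q)\le1\quad(Q\text{ a nonempty clique}).
\]
Its integral points are the vectors $\chi_K$ with $K$ a kernel.

\subsection{Clique-acyclic orientations of line multigraphs}

Let $H=(V,E)$ be a multigraph, called the \emph{root}.
The \emph{star} $\delta(u)$ is the set of edges at $u\in V$.
The \emph{line multigraph} $L(H)$ has vertex set $E$, and joins two distinct
members of $E$ once for each end they share.
An orientation $D$ of $L(H)$ directs each of these joins.
In particular, $e\to f$ and $f\to e$ can both hold, forming a \emph{digon},
only if $e$ and $f$ are parallel in $H$.
Arcs outside digons are \emph{one-way}, and $D$ is \emph{clique-acyclic} if
no clique contains a directed cycle of one-way arcs.

From now on $D$ is a clique-acyclic orientation of $L(H)$, and ``edge'' means
root edge unless another graph is named.
Induced subdigraphs arise by deleting edges and are again clique-acyclic.
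The one-way arcs in a nonempty clique $Q$ have a sink and a source, which we
call a \emph{sink} and a \emph{source of $Q$}.
A sink $r$ belongs to $N^+[f]$ for every $f\in Q$, and its out-neighbors in
$Q$ are parallel to it.
A source $s$ satisfies $Q\subseteq N^+[s]$.

\subsection{Star constraints and the dual program}

The only cliques that matter are the stars.

\begin{lemma}[Xiao {\cite[Lemma~3.4]{Xiao26}}]\label{lem:star}
The polytope $FK(D)$ is defined by
\begin{equation}\label{eq:star}
 x\ge0,\qquad x(N^+[e])\ge1\quad(e\in E),\qquad
 x(\delta(u))\le1\quad(u\in V).
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ satisfy \eqref{eq:star}, and let $r=uv$ be a sink of a clique $Q$.
Then $Q\cup N^+[r]\subseteq\delta(u)\cup\delta(v)$ and
$Q\cap N^+[r]\subseteq\delta(u)\cap\delta(v)$.
Hence $x(Q)\le x(\delta(u))+x(\delta(v))-x(N^+[r])\le1$.
\end{proof}

A \emph{cover} of $w\in\R^E$ is a pair
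$(\pi,y)\in\R^V_{\ge0}\times\R^E_{\ge0}$ with
\begin{equation}\label{eq:cover}
 \pi_u+\pi_v-y(N^-[e])\ge w_e\qquad(e=uv\in E).
\end{equation}
Its \emph{value} is $\pi(V)-y(E)$.
Covers are the dual solutions for \eqref{eq:star}, so if
$FK(D)\ne\varnothing$, their minimum value is $\max\{w^Tx:x\in FK(D)\}$.
An integral optimal cover of an integral $w$ gives an integral optimal dual
solution for $\sigma(D)$: assign to a clique $Q$ the sum of the $\pi_u$ with
$\delta(u)=Q$, and to the nonnegativity rows the slacks in \eqref{eq:cover}.
To prove TDI it therefore suffices to find integral optimal covers.

\section{Kernel ideal and kernel Mengerian orientations}
\label{sec:statement}

We use the terminology of \cite{Xiao}.
A \emph{directed root-cycle packing}, or simply a \emph{packing}, is the edge
set $S$ of a possibly empty family of vertex-disjoint cycles of $H$, each of
which induces a directed cycle in $D$.
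A parallel pair forming a digon counts as a cycle of length two; length three
is impossible by clique-acyclicity.
Each member of $S$ has exactly one out-neighbor in $S$, its \emph{successor}.

An edge $z\notin S$ with exactly two out-neighbors in $S$ is a
\emph{connector} of $S$, and these out-neighbors are its \emph{targets}.
Let $T_D(S)$ be the set of connectors.
For $T\subseteq T_D(S)$, let $B_D(S,T)$ be the simple graph on $S$ in which
two members are adjacent if they are consecutive on a cycle of the packing or
are the targets of some $z\in T$.
Put $B_D(S)=B_D(S,T_D(S))$.

\begin{definition}[Even-cycle obstruction]
The subdigraph $D[S\cup T]$ is an \emph{even-cycle obstruction} if $S$ is a
nonempty packing of even cycles, $T\subseteq T_D(S)$, and no component of
$B_D(S,T)$ is bipartite.
\end{definition}

\begin{theorem}[Xiao {\cite[Theorem~3.2]{Xiao}}]\label{thm:main}
For a clique-acyclic orientation $D$ of the line multigraph of a loopless
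multigraph, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $D$ is kernel ideal;
\item $D$ is kernel Mengerian;
\item $B_D(S)$ is bipartite for every packing $S$;
\item $D$ is kernel perfect and contains no even-cycle obstruction.
\end{enumerate}
Moreover, if $W$ is the vertex set of a nonbipartite component of some
$B_D(S)$, and $T$ is the set of connectors of $S$ with targets in $W$, then
$\frac12\chi_W$ is a vertex of $FK(D[W\cup T])$.
\end{theorem}

\section{Proof of the characterization}
\label{sec:proof}

For the primal equivalences we show that, under (iii), every vertex of
$FK(D)$ is $1/2$-integral and every $1/2$-integral point is an average of two
kernels.
For the dual equivalence we distinguish whether or not every edge lies in a
kernel.

\subsection{\texorpdfstring{$1/2$}{1/2}-integral points}

The first lemma links the polytope to the graphs $B_D(S)$; compare
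\cite[Lemma~4.7]{Xiao} and \cite[Lemma~3.12]{Xiao26}.

\begin{lemma}[Splitting]\label{lem:half}
If $x\in FK(D)$ is $1/2$-integral, then $S=\{e:x_e=1/2\}$ is a packing.
If in addition $B_D(S)$ is bipartite, then $x$ is the average of the
incidence vectors of two kernels.
\end{lemma}
\begin{proof}
The set $M=\{e:x_e=1\}$ is a matching that shares no root vertex with $S$,
and each star contains at most two members of $S$.
So each vertex of $D[S]$ is incident with at most two arcs, and by domination
it is the tail of at least one.
Counting arcs shows that it is the tail of exactly one and the head of
exactly one. Hence $S$ is a packing.

Let $S_1,S_2$ be the classes of a bipartition of $B_D(S)$.
Both sets $M\cup S_i$ are matchings, and their average is $x$.
If $N^+[e]$ misses $M$, it contains at least two members of $S$, and some two
of them are adjacent in $B_D(S)$.
Indeed, either $e\in S$ and we take $e$ and its successor, or $e$ is a
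connector, or $e$ has at least three out-neighbors in $S$, two of which share
an end of $e$.
Thus $N^+[e]$ meets both $S_1$ and $S_2$, and both matchings are kernels.
\end{proof}

\subsection{First choices}

Think of a sink of $\delta(u)$ as a first choice of $u$.
The following alternative adapts the first phase of Irving's roommates
algorithm \cite{Irv85}, after which each first choice is a last choice at its
other end.
That relation is also used in \cite{KPT16}, to count tight rows.

\begin{lemma}[First choices]\label{lem:first}
At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $N^+[e]\subsetneq\delta(v)$ for some $e\in E$ and $v\in V$;
\item some $1/2$-integral $h\ge0$ satisfies $h(N^+[f])=1$ for all $f\in E$
and $h(\delta(v))=1$ for all nonisolated $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (a) fails.
For each nonisolated $u$ choose a sink $e_u$ of $\delta(u)$, and let $u'$ be
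its other end.
The out-neighbors of $e_u$ in $\delta(u)$ are parallel to it, so
$N^+[e_u]\subseteq\delta(u')$, and hence $N^+[e_u]=\delta(u')$.
We claim that
\begin{equation}\label{eq:first}
 e_u\in N^+[f]\iff u\text{ is an end of }f.
\end{equation}
If $u$ is an end of $f$, then $e_u\in N^+[f]$ because $e_u$ is a sink.
If it is not, an arc $f\to e_u$ would put $f$ in $\delta(u')=N^+[e_u]$,
giving a digon on nonparallel edges. This proves \eqref{eq:first}.

If $u'=t'$, then $e_u\in\delta(t')=N^+[e_t]$, so $u$ is an end of $e_t$ by
\eqref{eq:first}; as $u\ne t'$, we get $u=t$.
Thus $u\mapsto u'$ permutes the nonisolated vertices.
Put $h=\frac12\sum_u\chi_{\{e_u\}}$.
The permutation property gives $h(\delta(v))=1$, and \eqref{eq:first} gives
$h(N^+[f])=1$.
\end{proof}

\subsection{Integrality and the cycle obstruction}

The two lemmas yield integrality and the existence of a kernel in a single
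induction.

\begin{proposition}\label{prop:integral}
If $D$ satisfies {\rm(iii)}, then $FK(D)$ is integral and $D$ has a kernel.
\end{proposition}
\begin{proof}
Condition (iii) passes to induced subdigraphs, so we induct on $|E|$; the
case $E=\varnothing$ is trivial.
Let $x$ be a vertex of $FK(D)$.
It suffices to show that $x$ is $1/2$-integral, for then it is an average of
two kernels by Lemma~\ref{lem:half} and, being a vertex, equals both.

Suppose all coordinates of $x$ are positive.
Alternative (a) of Lemma~\ref{lem:first} would give
$1\le x(N^+[e])<x(\delta(v))\le1$, so (b) holds.
Every row of \eqref{eq:star} that is tight at $x$ is tight at $h$, and
therefore $x=h$.

Suppose $x_z=0$ for some $z$; here we argue as in \cite{KPT16} and
\cite[Lemma~4.5]{Xiao}.
Dropping this coordinate leaves a vertex of
$FK(D-z)\cap\{x:x(N^+(z))\ge1\}$.
It is either a vertex of $FK(D-z)$, or the point where a segment between two
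such vertices crosses the hyperplane $x(N^+(z))=1$.
By induction the vertices of $FK(D-z)$ are matchings, so $x(N^+(z))$ takes
only the values $0,1,2$ on them.
A crossing thus occurs at a midpoint, and $x$ is $1/2$-integral.

It remains to find a kernel.
Under (b), the integral polytope $FK(D)$ contains $h$, so it contains a kernel.
Under (a), let $s$ be a source of $\delta(v)$.
Then $N^+[e]\subsetneq N^+[s]$, and in particular $s\ne e$.
By induction $D-s$ has a kernel. It meets $N^+[e]$, hence $N^+[s]$, and so is
a kernel of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the primal equivalences]
Let $W$ and $T$ be as in the last assertion.
Then $W$ is a union of cycles of $S$, and the component in question is
$B_D(W,T)$.
In $D[W\cup T]$ each star contains at most two members of $W$, and each
closed out-neighborhood contains exactly two.
So $\frac12\chi_W$ is feasible by Lemma~\ref{lem:star}, with all domination
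rows tight.
Together with $x_z=0$ for $z\in T$, these rows give $x_e+x_f=1$ whenever
$e$ and $f$ are adjacent in $B_D(W,T)$.
On a connected nonbipartite graph these equations have only one solution, so
$\frac12\chi_W$ is a vertex.
(The same reasoning applies with the larger set $T_D(W)$ in place of $T$.)
This proves the last assertion and (i)$\Rightarrow$(iii).

Since an odd directed cycle has no kernel, in a kernel perfect $D$ all cycles
of such a set $W$ are even, and $D[W\cup T]$ is an even-cycle obstruction.
This proves (iv)$\Rightarrow$(iii).

Finally assume (iii).
Proposition~\ref{prop:integral}, applied to every induced subdigraph, shows
that $D$ is kernel ideal and kernel perfect.
There is no obstruction, because each $B_D(S,T)$ is a subgraph of the
bipartite graph $B_D(S)$. Thus (i) and (iv) hold.
\end{proof}

\subsection{Rounding a dual solution}

When every edge lies in a kernel, $D$ comes from preference lists; compare
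\cite[Lemma~4.2]{Xiao}.
Given a linear order on $\delta(u)$, write $P_{u,i}$ for the set of its first
$i$ edges and $R_{u,i}=\delta(u)\setminus P_{u,i}$ for the rest, where
$0\le i\le d(u)=|\delta(u)|$.
The symbol $\sqcup$ denotes a union of disjoint sets.

\begin{lemma}[Endpoint orders]\label{lem:orders}
Suppose every edge lies in a kernel.
Then each kernel meets each $N^+[e]$ exactly once.
Moreover, the stars can be ordered so that, whenever $e=uv$ has position $i$
at $u$ and position $j$ at $v$,
\begin{equation}\label{eq:orders}
 N^+[e]=P_{u,i}\sqcup P_{v,j-1},\qquad
 N^-[e]=R_{u,i}\sqcup R_{v,j-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be a kernel. The first assertion is clear for $e\in K$.
Otherwise take a kernel $K'\ni e$.
Lemma~\ref{lem:half}, applied to $\frac12(\chi_K+\chi_{K'})$, shows that
$K\triangle K'$ is a packing.
It contains $e$ and $K\cap N^+(e)$, so the latter set consists of the
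successor of $e$ alone.

If $e$ and $f$ are parallel, a kernel containing $f$ contains no other
neighbor of $e$, so $e\to f$. Thus all parallel pairs are digons.
By clique-acyclicity we can order each star so that, for nonparallel members
$e$ and $g$, the edge $g$ precedes $e$ exactly when $e\to g$.
Call parallel edges \emph{twins} if their closed out-neighborhoods are equal.
Permuting twins within a star preserves the property just stated, so we may
order each class of twins oppositely at its two ends.

Suppose $e$ precedes a parallel edge $f$ at both ends.
Then $N^+[e]\subseteq N^+[f]$, and since $e$ and $f$ are not twins, there is
an edge $g\in N^+[f]\setminus N^+[e]$.
A kernel containing $g$ also meets $N^+[e]$, so it meets $N^+[f]$ twice, a
contradiction.
Hence each edge parallel to $e$ precedes $e$ at one end and follows it at the
other, which gives \eqref{eq:orders}.
\end{proof}

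With these orders, each constraint \eqref{eq:cover} involves just two partial
sums of the dual solution, and a kernel tells us which of the two to round up.

\begin{lemma}[Dual rounding]\label{lem:round}
Suppose $FK(D)$ is integral and every edge lies in a kernel.
Then every $w\in\Z^E$ has an integral optimal cover.
\end{lemma}
\begin{proof}
Let $\tau$ be the maximum weight of a kernel.
If some edge $e$ lies in no kernel of weight $\tau$, increase $w_e$ by one.
This leaves $\tau$ unchanged, and a cover of the new weights covers the old ones.
Each edge is raised only finitely often, since it lies in a kernel, whose
weight never exceeds $\tau$.
So we may assume that every edge lies in a kernel of weight $\tau$.

Fix an optimal cover $(\pi,y)$ and a kernel $K$ of weight $\tau$.
As $FK(D)$ is integral, all kernels of weight $\tau$ are optimal primal
solutions.
By complementary slackness, every constraint \eqref{eq:cover} is tight, and
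$\pi_u=0$ whenever $K$ misses $\delta(u)$.
Define
\[
 p_{u,i}=\pi_u-y(R_{u,i}),\qquad
 q_{u,i}=\begin{cases}
 \lceil p_{u,i}\rceil&\text{if $K$ meets $P_{u,i}$},\\
 \lfloor p_{u,i}\rfloor&\text{otherwise}.
 \end{cases}
\]
As $i$ grows, $p_{u,i}$ does not decrease and the rounding can switch only
from down to up. Hence $q_{u,i}$ is nondecreasing in $i$.

Let $e=uv$ have positions $i$ and $j$.
By \eqref{eq:orders}, its tight constraint reads $p_{u,i}+p_{v,j-1}=w_e$.
By Lemma~\ref{lem:orders}, $K$ meets exactly one of $P_{u,i}$ and
$P_{v,j-1}$.
So one summand is rounded up and the other down, which preserves their
integral sum.
Interchanging the two ends as well, we obtain
\begin{equation}\label{eq:rounded}
 q_{u,i}+q_{v,j-1}=w_e=q_{u,i-1}+q_{v,j}.
\end{equation}
We can therefore define nonnegative integers
\[
 y'_e=q_{u,i}-q_{u,i-1}=q_{v,j}-q_{v,j-1},\qquad
 \pi'_u=q_{u,d(u)}\in\{\lfloor\pi_u\rfloor,\lceil\pi_u\rceil\}.
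\]
Telescoping gives $q_{u,i}=\pi'_u-y'(R_{u,i})$, so \eqref{eq:rounded} becomes
$\pi'_u+\pi'_v-y'(N^-[e])=w_e$.
Thus $(\pi',y')$ is a cover.
Sum these equations over $e\in K$.
Since $\pi'_u=0$ whenever $K$ misses $\delta(u)$, we get
\[
 \tau=\pi'(V)-\sum_{f\in E}y'_f\,|K\cap N^+[f]|=\pi'(V)-y'(E).
\]
So the cover is optimal.
\end{proof}

\subsection{Edges in no kernel and total dual integrality}

An edge that lies in no kernel can be deleted once its domination row has
been moved into the objective with a suitable multiplier.
The next lemma corresponds to \cite[Lemma~4.9]{Xiao}, and the last paragraph
of its proof is the device of \cite[Lemma~3.3]{CDHZ12}.

\begin{lemma}[Deleting an edge]\label{lem:zero}
Suppose $FK(D)$ and $FK(D-z)$ are nonempty and integral, and $z$ lies in no
kernel of $D$.
If every integral weight vector has an integral optimal cover in $D-z$, then
the same is true in $D$.
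\end{lemma}
\begin{proof}
Let $w\in\Z^E$, and let $\tau\in\Z$ be its maximum over $FK(D)$.
For a kernel $L$ of $D-z$ put $c(L)=|L\cap N^+(z)|\in\{0,1,2\}$, and define
the integer
\[
 \lambda=\max\bigl(\{0\}\cup\{w(L)-\tau:c(L)=0\}\bigr).
\]
We claim that every kernel $L$ of $D-z$ satisfies
\begin{equation}\label{eq:lambda}
 w(L)+\lambda c(L)\le\tau+\lambda.
\end{equation}
For $c(L)=0$ this holds by the choice of $\lambda$.
Otherwise $L$ is a kernel of $D$, so $w(L)\le\tau$, which suffices unless
$c(L)=2$ and $\lambda>0$.
In that case take $L_0$ with $c(L_0)=0$ and $w(L_0)=\tau+\lambda$.
The point $\frac12(\chi_L+\chi_{L_0})$ lies in $FK(D)$, so
$w(L)\le2\tau-w(L_0)=\tau-\lambda$, as required.

By \eqref{eq:lambda}, the restriction of $w+\lambda\chi_{N^+(z)}$ to
$E\setminus\{z\}$ has an integral cover $(\pi,y)$ in $D-z$ of value at most
$\tau+\lambda$.
Setting $y_z=\lambda$ gives a pair of value at most $\tau$ that satisfies
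\eqref{eq:cover} for $w$ in $D$ at every edge other than $z$.

Since $x_z=0$ on $FK(D)$, the vector $\chi_{\{z\}}$ has a rational cover of
value zero.
Multiply it by a large common multiple of its denominators and add it to
$(\pi,y)$.
This repairs the constraint at $z$, keeps the others, and does not change the
value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the dual equivalence]
The Edmonds--Giles theorem gives (ii)$\Rightarrow$(i).
Conversely, let $D$ be kernel ideal.
By the primal equivalences, the polytopes of all its induced subdigraphs are
nonempty as well as integral.
We show by induction on $|E|$ that every $w\in\Z^E$ has an integral optimal
cover.
If every edge lies in a kernel, which includes the case $E=\varnothing$, this
is Lemma~\ref{lem:round}.
Otherwise it follows from Lemma~\ref{lem:zero} and the induction hypothesis.
Hence $\sigma(D)$ is TDI.
The same holds for all induced subdigraphs, as they are kernel ideal too, and
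(ii) follows.
\end{proof}

\end{document}
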